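\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Ser}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\BW}{BW}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Brauer--Wall classes of quiver Hecke superalgebras}
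\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the division superalgebra attached to every simple supermodule
over a quiver Hecke superalgebra, for arbitrary parameters, arbitrary
eigenvalues and any field of characteristic different from $2$. Its
Brauer--Wall class depends only on the central character. It is the class of
the Clifford superalgebra of a quadratic form which Hermite used to count the
roots of a polynomial in a half-plane. It follows that all simple modules over
Khovanov--Lauda--Rouquier algebras have Schur index one, and that a quiver
Hecke superalgebra with at least two odd strands is not derived equivalent to
any subquotient of any Khovanov--Lauda--Rouquier algebra. We prove the same
formula for the affine Sergeev superalgebras.
\end{abstract}

\maketitle

\section{Introduction}

The Khovanov--Lauda--Rouquier algebras \cite{KL,Rou} categorify the negative
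halves of quantum groups. Kang, Kashiwara and Tsuchioka \cite{KKT} allowed the
vertices of the Dynkin diagram to be odd, and obtained the \emph{quiver Hecke
superalgebras} $\R_\beta$. They showed that these describe the completions of
the affine Hecke--Clifford and affine Sergeev superalgebras, and therefore the
spin representations of symmetric groups. For recent work on them, see
\cite{En,LS}.

The introduction of \cite{KKT} makes two observations on how the new algebras
compare with the old ones. The first is that their simple supermodules appear
to stay simple when the parity is forgotten. For graded modules this was proved
in \cite{HW,KKO}. The second is that $\R_\beta$ is not a
Khovanov--Lauda--Rouquier algebra in disguise. The evidence given for it
consists of two computer calculations, each of which compares one superalgebra
with the Khovanov--Lauda--Rouquier algebra of the same Cartan type.

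\medskip
In this paper we compute an invariant which governs both questions. Let $\kk$
be a field of characteristic $\ne2$, and let $M$ be a simple
$\R_\beta$-supermodule, not necessarily graded. The image $A$ of $\R_\beta$ in
$\End_\kk(M)$ is a matrix superalgebra over a division superalgebra. The latter
is determined by the class $[A]$ in the Brauer--Wall group of the field $K$ of
even central elements of $A$. The polynomial $\prod(t+x_a^2)$, where the
product is over the odd strands, has central coefficients, and so it acts on
$M$ by some $f(t)\in K[t]$. The coefficients of
\[
\frac{f(u)f(v)-f(-u)f(-v)}{2(u+v)}
\]
form a symmetric matrix. Let $h(f)$ be the corresponding quadratic form modulo
its radical. This is the form by which Hermite \cite{He} counted the roots of a
polynomial in a half-plane. Our main result (Theorem~\ref{th:main}) is that
\begin{equation}\label{eq:intro}
[A]=[\Cl(h(f))],
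\end{equation}
where $\Cl$ denotes the Clifford superalgebra. Thus the class is independent of
the Cartan matrix and of the parameters, and it depends on $M$ only through $K$
and $f$. If the $x_a$ act nilpotently then $h(f)=0$, which explains the first
observation above. For $K=\mathbb{R}$, the class is a residue modulo $8$. It
counts the eigenvalues of the $x_a^2$ on the odd strands, each with the sign of
its real part.

When there are no odd vertices, \eqref{eq:intro} says that the Schur index of
a simple module is always one. This leads to a general form of the second
observation (Theorem~\ref{th:KLR}). \emph{If $\beta$ has at least two odd
strands, then $\R_\beta$ is not derived equivalent to any subquotient of any
Khovanov--Lauda--Rouquier algebra}, whatever its Cartan matrix, rank and
parameters. The bound is sharp. With at least three odd strands, the same is
true of the Clifford twist of $\R_\beta$.

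We also prove \eqref{eq:intro} for the affine Sergeev superalgebras, with $f$
replaced by $\prod(t^2+t-X_a^2)$ (Theorem~\ref{th:Ser}). The isomorphism of
\cite{KKT} cannot be applied directly here, since it depends on choices made
over an algebraically closed field. For the finite Sergeev superalgebra over
$\mathbb{Q}$, the form attached to a strict partition $\lambda$ is
$\langle\lambda_1,\ldots,\lambda_\ell\rangle$. This special case is the
counterpart of Turull's theorem on the Schur indices of the spin characters of
symmetric groups \cite{Tu}.

\medskip
Let us indicate where the tools come from. The removal of a maximal string of
one colour goes back to \cite{GV} and is used in \cite{KL,KKO}; it was recently
applied to self-extensions in \cite{BSW}. The case of one odd vertex rests on
the odd symmetric polynomials of \cite{EKL}. Our treatment of it is modelled on
the work of Poletaeva and Serganova \cite{PS} on the principal $W$-algebra of
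$Q(n)$ over $\mathbb{C}$, where Clifford generators and the cancellation of
opposite eigenvalues already appear. The homomorphism in Lemma~\ref{lem:sph} is
a relative of Nazarov's functor from affine Sergeev modules to modules over the
queer Yangian \cite{Na2}.

We should also say what is not done here. We do not determine the characters of
the simple supermodules, which remains the central problem of the subject, and
for graded modules \eqref{eq:intro} only recovers a known fact.
Theorem~\ref{th:KLR} concerns $\R_\beta$ itself and not its cyclotomic
quotients. The non-degenerate affine Hecke--Clifford superalgebras are not
treated.

\medskip
Section~\ref{sec:csa} collects what we need on central simple superalgebras and
Hermite forms. In Section~\ref{sec:QH} we prove \eqref{eq:intro}. The
comparison with Khovanov--Lauda--Rouquier algebras is made in
Section~\ref{sec:KLR}, and Section~\ref{sec:Ser} deals with the affine Sergeev
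superalgebras.

\section{Central simple superalgebras}\label{sec:csa}

Throughout, $\kk$ is an arbitrary field of characteristic $\ne2$. Ideals and
subalgebras of superalgebras are understood to be $\Z/2\Z$-graded, idempotents
are even, and tensor products obey the sign rule. An idempotent is \emph{full}
if it generates the unit ideal.

\subsection{The Brauer--Wall group}

A non-zero finite-dimensional $\kk$-superalgebra $A$ is \emph{central simple}
if its only ideals are $0$ and $A$, and the even part of its center is $\kk$.
We use the following facts from \cite{Wa} and \cite[Chapters IV, V]{La}.

Central simple superalgebras are stable under tensor products and extension of
scalars. Each of them is a matrix superalgebra over a unique division
superalgebra. Identifying those with the same division superalgebra, one
obtains an abelian group $\BW(\kk)$ under $\otimes$, which contains the Brauer
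group of $\kk$. If $e\in A$ is a non-zero idempotent, then $eAe$ is central
simple and $[eAe]=[A]$.

For a non-degenerate symmetric bilinear form $h$ of rank $r$, the Clifford
superalgebra $\Cl(h)$ is generated by odd vectors subject to $vw+wv=2h(v,w)$.
It is central simple of dimension $2^r$, and $h\mapsto[\Cl(h)]$ is a
homomorphism from the Witt group of $\kk$ to $\BW(\kk)$. We have
$\BW(\kk)\simeq\Z/2\Z$ if $\kk$ is algebraically closed, and
$\BW(\mathbb{R})\simeq\Z/8\Z$. In both cases $\Cl\langle1\rangle$ is a
generator.

\begin{lemma}\label{lem:tensor}
Let $A$ be a central simple quotient of $T_1\otimes T_2$, and let $A_j$ be the
image of $T_j$. Then $A_1$ and $A_2$ are central simple, and
$A\simeq A_1\otimes A_2$.
\end{lemma}

\begin{proof}
A nilpotent ideal $J$ of $A_1$ generates the nilpotent ideal $JA_2$ of $A$, so
$J=0$. Hence $A_1$ is a product of simple superalgebras. An even central
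element of $A_1$ is central in $A$, and so lies in $\kk$. Thus $A_1$ is central
simple, and so is $A_2$. The surjection $A_1\otimes A_2\to A$ is injective,
because its source is simple.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $T$ be a superalgebra which is a finite module over an even central
subalgebra $Z$, and let $e\in T$ be an idempotent. Then every central simple
quotient $A$ of $eTe$ has the form $e\widetilde Ae$ for a central simple
quotient $\widetilde A$ of $T$.
\end{lemma}

\begin{proof}
Write $A=eTe/J$, and set $\widetilde J=\{x\in T\,;\,eTxTe\subset J\}$ and
$\widetilde A=T/\widetilde J$. Then $\widetilde J$ is the largest ideal with
$e\widetilde Je\subset J$, and $e\widetilde Ae=A$. If $z\in Z$ acts on $A$ by
the scalar $c$, then $z-c\in\widetilde J$. Hence $\widetilde A$ is
finite-dimensional. Any non-zero ideal of $\widetilde A$ meets $A$
non-trivially, and therefore contains $e$. So $\widetilde A$ has no non-zero
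nilpotent ideal and is not a product of two non-zero superalgebras. It is
therefore simple. The even part of its center is a field, which embeds in that
of $A$ by $z\mapsto ze$.
\end{proof}

\subsection{Hermite forms}

For a monic polynomial $f\in\kk[t]$ of degree $m$, set $\bar f(t)=f(-t)$ and
\begin{equation}\label{eq:H}
H_f(u,v)=\frac{f(u)f(v)-\bar f(u)\bar f(v)}{2(u+v)}
=\sum_{0\le j,k<m}h_{jk}\,u^jv^k .
\end{equation}

\begin{definition}
The \emph{Hermite form} $h(f)$ is the form with matrix $(h_{jk})$, taken modulo
its radical. We write $\cl(f)=[\Cl(h(f))]\in\BW(\kk)$.
\end{definition}

For example,
\begin{equation}\label{eq:small}
H_{t+a}=a,\qquad H_{t^2+at+b}=ab+a\,uv .
\end{equation}
The next lemma is classical in substance; we include the short proof.

\begin{lemma}\label{lem:Hermite}
Let $f,g\in\kk[t]$ be monic.
\begin{enumerate}[\rm(i)]
\item The rank of $h(f)$ is $\deg f-\deg\gcd(f,\bar f)$.
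\item We have $h(fg)=h(f)+h(g)$ in the Witt group. In particular,
$\cl(fg)=\cl(f)\cl(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $H_f$ as a symmetric tensor over the space $U_f$ of polynomials of
degree $<\deg f$, that is, as a form on $U_f^*$. We have
\begin{equation}\label{eq:Hprod}
H_{fg}(u,v)=g(u)g(v)\,H_f(u,v)+\bar f(u)\bar f(v)\,H_g(u,v).
\end{equation}
So $H_{fg}$ is the image of $H_f\oplus H_g$ under the map
$U_f\oplus U_g\to U_{fg}$, $(a,b)\mapsto ga+\bar fb$. This has two
consequences.
\begin{enumerate}[(a)]
\item If $g$ and $\bar f$ are coprime, the map is bijective, and
$h(fg)\simeq h(f)\perp h(g)$.
\item If $\bar g=\pm g$, then $H_g=0$, and $h(fg)\simeq h(f)$ because the map
is injective on $U_f$.
\end{enumerate}
Write $f=f_0d$ with $d=\gcd(f,\bar f)$. Then $\bar d=\pm d$, and $f_0$ is
coprime to $\bar f_0$. By (b) and (a), $h(f)\simeq h(f_0)$ is the orthogonal
sum of the $h(p)$, where $p$ runs over the monic irreducible factors of $f_0$
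with their multiplicities. Over an algebraic closure these factors are $t+a$
with $a\ne0$, so (i) follows from \eqref{eq:small}.

An irreducible factor $p$ of $d$ either satisfies $\bar p=\pm p$, in which case
$h(p)=0$, or it occurs with the same multiplicity as the monic polynomial
$p^*=\pm\bar p$. Since $H_{p^*}=-H_p$, the sum of the $h(p)$ over the factors
of $d$ is zero in the Witt group. Hence $h(f)$ is Witt equivalent to the sum of
the $h(p)$ over all the irreducible factors of $f$. This proves (ii).
\end{proof}

\section{Quiver Hecke superalgebras}\label{sec:QH}

\subsection{The superalgebra $\R_\beta$}

Let $I=I_{\rm even}\sqcup I_{\rm odd}$ be a finite set, and write
$|i|\in\{0,1\}$ for the parity of $i\in I$. For $i,j\in I$, let $Q_{i,j}(w,z)$
be a polynomial in $w^{1+|i|}$ and $z^{1+|j|}$ with coefficients in $\kk$. We
require $Q_{i,i}=0$ and $Q_{i,j}(w,z)=Q_{j,i}(z,w)$. No homogeneity is assumed.

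The superalgebra $\R_n$ of \cite[Definition 3.1]{KKT} has generators $e(\nu)$
($\nu\in I^n$), $x_a$ ($1\le a\le n$) and $\tau_a$ ($1\le a<n$). The elements
$e(\nu)$, $x_ae(\nu)$ and $\tau_ae(\nu)$ have parities $0$, $|\nu_a|$ and
$|\nu_a||\nu_{a+1}|$. The relations are as follows.
\begin{enumerate}[(i)]
\item The $e(\nu)$ are orthogonal idempotents with sum $1$. They commute with
the $x_a$, and $\tau_ae(\nu)=e(s_a\nu)\tau_a$.
\item Generators which involve disjoint sets of strands supercommute. Here
$x_a$ involves the strand $a$, and $\tau_a$ the strands $a$ and $a+1$.
\item With $\sigma=(-1)^{|\nu_a||\nu_{a+1}|}$,
\[
(\tau_ax_{a+1}-\sigma x_a\tau_a)e(\nu)
=(x_{a+1}\tau_a-\sigma\tau_ax_a)e(\nu)=\delta_{\nu_a,\nu_{a+1}}e(\nu).
\]
\item $\tau_a^2e(\nu)=Q_{\nu_a,\nu_{a+1}}(x_a,x_{a+1})e(\nu)$.
\item $(\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a)e(\nu)$ is $e(\nu)$
times an explicit polynomial in $x_a,x_{a+1},x_{a+2}$, which vanishes unless
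$\nu_a=\nu_{a+2}\ne\nu_{a+1}$. Its form will play no role.
\end{enumerate}
For $\beta=\sum_im_i\alpha_i$ with $\sum_im_i=n$, let $I^\beta$ be the set of
$\nu\in I^n$ in which each $i$ occurs $m_i$ times, and let $\R_\beta$ be the
corresponding direct factor of $\R_n$. We call $\sum_{i\in I_{\rm odd}}m_i$ the
\emph{number of odd strands}. By a \emph{Khovanov--Lauda--Rouquier algebra} we
mean $\R_n$ or $\R_\beta$ with $I_{\rm odd}=\emptyset$.

By \cite[Corollary 3.15]{KKT}, for any choice of reduced expressions the
elements
\begin{equation}\label{eq:PBW}
x_1^{k_1}\cdots x_n^{k_n}\,\tau_w\,e(\nu)\qquad
(k_a\ge0,\ w\in\Sym_n,\ \nu\in I^\beta)
\end{equation}
form a basis of $\R_\beta$. Set $y_ae(\nu)=x_a^{1+|\nu_a|}e(\nu)$. The
relations (i)--(iii) show that the coefficients of the polynomials
\[
f_{\beta,i}(t)=\sum_{\nu\in I^\beta}\ \prod_{a;\ \nu_a=i}(t+y_a)\,e(\nu)
\qquad(i\in I)
\]
are central. They generate a polynomial ring $Z_\beta$, over which $\R_\beta$
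is free of finite rank by \eqref{eq:PBW}. We set
$f_\beta=\prod_{i\in I_{\rm odd}}f_{\beta,i}$.

\begin{theorem}\label{th:main}
Let $A$ be a central simple quotient of $\R_\beta$, and let $f\in\kk[t]$ be the
image of $f_\beta$. Then $[A]=\cl(f)$ in $\BW(\kk)$.
\end{theorem}

\begin{remark}
Since $\kk$ is arbitrary, the theorem covers every simple supermodule $M$.
Indeed, $M$ is finite-dimensional because $\R_\beta$ is finite over $Z_\beta$.
The image $A$ of $\R_\beta$ in $\End_\kk(M)$ is simple, the even part $K$ of
its center is a field, and $A$ is a central simple quotient of
$K\otimes_\kk\R_\beta$.
\end{remark}

We first treat one odd vertex. The general case is deduced in
\S\,\ref{ss:proof}.

\subsection{Odd symmetric polynomials}\label{ss:odd}

Let $P_m$ be the superalgebra generated by odd elements $x_1,\ldots,x_m$ with
$x_ax_b=-x_bx_a$ for $a\ne b$. It is a domain, and the $y_a=x_a^2$ are central.
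Set
\[
Y=\kk[y_1,\ldots,y_m],\qquad\Lambda=Y^{\Sym_m},\qquad
f_m(t)=\prod_{a=1}^m(t+y_a).
\]
Let $s_a$ act on $P_m$ by $x_b\mapsto-x_{s_a(b)}$. The odd divided differences
are defined by
\[
\partial_a(x_b)=\delta_{a,b}+\delta_{a+1,b},\qquad
\partial_a(pq)=\partial_a(p)q+s_a(p)\partial_a(q).
\]
Let $\Omega_m\subset P_m$ be the subalgebra generated by
\[
\eps_k=\sum_{a_1<\cdots<a_k}\tilde x_{a_1}\cdots\tilde x_{a_k}
\quad(1\le k\le m),\qquad\text{where }\tilde x_a=(-1)^{a-1}x_a .
\]
We need the following results of \cite[\S2]{EKL}, which are proved there over
$\Z$.
\begin{enumerate}[(O1)]
\item An element with integer coefficients which is killed by all the
$\partial_a$ lies in $\Omega_m$. The ordered monomials in the $\eps_k$ form a
basis of $\Omega_m$.
\item $P_m$ is a free right $\Omega_m$-module of rank $m!$, with a homogeneous
basis containing $1$.
\item For $i\in I_{\rm odd}$, the assignment $\tau_a\mapsto\partial_a$ gives
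$\R_{m\alpha_i}\simeq\End_{\Omega_m}(P_m)$.
\end{enumerate}
The formula for $\eps_k$ shows that
$\Omega_{a+b}\subset\Omega_a\otimes\Omega_b$ inside $P_{a+b}=P_a\otimes P_b$.
In $\Omega_2$ we have
\begin{equation}\label{eq:O2}
\eps_1\eps_2=-\eps_2\eps_1,\qquad\eps_1^2=y_1+y_2,\qquad\eps_2^2=-y_1y_2,
\end{equation}
and by (O1) the first of these is a defining relation.

The Hermite form enters through the following elements.

\begin{prop}\label{prop:phi}
Define odd elements $\phi_0,\ldots,\phi_{m-1}$ of $P_m$ by
\[
\phi(u)=\sum_j\phi_ju^j=\sum_{a=1}^mx_a\prod_{b<a}(y_b-u)\prod_{b>a}(y_b+u).
\]
Then $\Lambda\subset\Omega_m$, the $\phi_j$ belong to $\Omega_m$, and
\begin{equation}\label{eq:Cliff}
\phi(u)\phi(v)+\phi(v)\phi(u)=2H_{f_m}(u,v).
\end{equation}
\end{prop}

\begin{proof}
We have $\partial_a(y_a)=x_a-x_{a+1}=-\partial_a(y_{a+1})$. It follows that
$\partial_a$ kills $y_a+y_{a+1}$ and $y_ay_{a+1}$, and hence is linear over the
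elements of $Y$ which are symmetric in $y_a,y_{a+1}$. In particular
$\Lambda\subset\Omega_m$, and $\partial_a$ kills every summand of $\phi(u)$
except the $a$-th and the $(a+1)$-th. The sum of these two is such a symmetric
element multiplied by
\[
u(x_a-x_{a+1})+x_ay_{a+1}+y_ax_{a+1}.
\]
This is killed by $\partial_a$, because $\partial_a(x_ay_{a+1})=x_{a+1}x_a$ and
$\partial_a(y_ax_{a+1})=x_ax_{a+1}$. So $\phi_j\in\Omega_m$ by (O1).

Put $p_a^\pm=(y_a\pm u)(y_a\pm v)$, so that $p_a^+-p_a^-=2y_a(u+v)$. As the
$x_a$ anticommute, the left-hand side of \eqref{eq:Cliff} equals
\[
\sum_a2y_a\prod_{b<a}p_b^-\prod_{b>a}p_b^+
=\frac{\prod_ap_a^+-\prod_ap_a^-}{u+v}=2H_{f_m}(u,v).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:generic}
Let $F=\Frac(\Lambda)$.
\begin{enumerate}[\rm(i)]
\item The form $h(f_m)$ over $F$ has rank $m$, and
$F\otimes_\Lambda\Omega_m\simeq\Cl(h(f_m))$.
\item The multiplication map $Y\otimes_\Lambda\Omega_m\to P_m$ is injective.
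\end{enumerate}
\end{lemma}

\begin{proof}
(i) The rank is $m$ by Lemma~\ref{lem:Hermite}. By \eqref{eq:Cliff} there is a
homomorphism $\Cl(h(f_m))\to F\otimes_\Lambda\Omega_m$, and it is injective
because its source is simple. Since $P_m$ has rank $2^mm!$ over $\Lambda$, (O2)
shows that the target has dimension $2^m$.

(ii) By (i), the superalgebra $\Frac(Y)\otimes_\Lambda\Omega_m$ is simple. So
the map becomes injective after tensoring with $F$. Its source is torsion-free
over $\Lambda$, because $Y$ is a free $\Lambda$-module.
\end{proof}

For $m\ge2$, the superalgebra $\Omega_m$ is strictly larger than the one
generated by $\Lambda$ and the $\phi_j$. Nevertheless, its simple quotients are
Clifford superalgebras, even at the points where $H_{f_m}$ degenerates.

\begin{theorem}\label{th:rank1}
Let $A$ be a central simple quotient of $\Omega_m$, and let $f\in\kk[t]$ be the
image of $f_m$. Then $A\simeq\Cl(h(f))$.
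\end{theorem}

\begin{proof}
Let $r$ be the rank of $h(f)$. Choosing a complement to the radical of $H_f$,
we get from \eqref{eq:Cliff} a homomorphism $\Cl(h(f))\to A$, which is
injective. It remains to show that $\dim A\le2^r$. For this we may assume that
$\kk$ is algebraically closed.

Write $f=\prod_a(t+\eta_a)$. By Lemma~\ref{lem:Hermite}\,(i), we can number the
$\eta_a$ so that, for some $s$ with $2s\le m-r$,
\[
\eta_{2j-1}+\eta_{2j}=0\quad(1\le j\le s),\qquad
\eta_a=0\quad(2s<a\le m-r).
\]
Let $\m\subset Y$ be the ideal generated by the $y_a-\eta_a$. Consider the
subalgebras
\[
\Omega'=Y\Omega_m\ \subset\
\Omega''=Y\bigl(\Omega_2^{\otimes s}\otimes P_{m-2s}\bigr)\ \subset\ P_m .
\]
By Lemma~\ref{lem:generic}\,(ii), the map $\Omega_m\to A$ extends to a
surjection $\Omega'\to A$ which kills $\m\Omega'$. Both $\Omega'$ and
$\Omega''$ are finite $Y$-modules, so the Artin--Rees lemma gives an $l$ with
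\begin{equation}\label{eq:AR}
\m^l\Omega''\cap\Omega'\subset\m\Omega' .
\end{equation}

Let $\eps_1^{(j)},\eps_2^{(j)}$ be the generators of the $j$-th copy of
$\Omega_2$. Let $N$ be the ideal of $\Omega''$ generated by $\m$, the
$\eps_1^{(j)}$, and the $x_a$ with $2s<a\le m-r$. Each of these odd elements
commutes or anticommutes with each generator of $\Omega''$, and its square lies
in $\m$ by \eqref{eq:O2} and our numbering. Hence $N$ is nilpotent modulo
$\m\Omega''$.

In $\Omega''/N$ the $\eps_2^{(j)}$ are central, and their squares are scalars.
They generate a finite-dimensional commutative algebra $E$, and $\Omega''/N$ is
spanned over $E$ by the $2^r$ square-free monomials in $x_{m-r+1},\ldots,x_m$.
Let $N_1,\ldots,N_k$ be the inverse images in $\Omega''$ of the ideals
generated by the maximal ideals of $E$. Then $\dim\Omega''/N_j\le2^r$, and some
power of $N_1\cdots N_k$ lies in $\m^l\Omega''$.

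By \eqref{eq:AR}, a product of ideals of the form $N_j\cap\Omega'$ maps to zero
in $A$. As $A$ is simple, one of these ideals maps to zero. Then $A$ is a
quotient of a subalgebra of $\Omega''/N_j$, and $\dim A\le2^r$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{ss:proof}

\subsubsection{One vertex}
Let $\beta=k\alpha_i$. If $i$ is even, then $\R_\beta$ is the nil-Hecke
algebra, which is a matrix algebra over the commutative ring $Z_\beta$
\cite{KL}. So $[A]=1=\cl(1)$. If $i$ is odd, (O2) and (O3) give a full
idempotent $e$ with $e\R_\beta e\simeq\Omega_k$, and $f_\beta e$ corresponds to
$f_k$. Hence $[A]=[eAe]=\cl(f)$ by Theorem~\ref{th:rank1}.

\subsubsection{Removal of a string}
We argue by induction on $n$, the case $n=0$ being trivial. Choose $i\in I$
such that $e(\nu)$ is non-zero in $A$ for some $\nu$ ending in $i$. Let $k\ge1$
be maximal such that $e(\nu)$ is non-zero in $A$ for some $\nu$ ending in
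$i^k$. Let $e$ be the sum of all $e(\nu)$ with $\nu$ ending in $i^k$, and put
$\beta'=\beta-k\alpha_i$. We claim that the natural homomorphism
\begin{equation}\label{eq:peel}
\R_{\beta'}\otimes\R_{k\alpha_i}\longrightarrow eAe
\end{equation}
is surjective.

The minimal double coset representatives for $\Sym_{n-k}\times\Sym_k$ in
$\Sym_n$ are the permutations $w_r$ ($0\le r\le\min(k,n-k)$) which exchange the
last $r$ positions of the first block with the first $r$ positions of the
second block. In \eqref{eq:PBW} we may take $\tau_w=\tau_u\tau_{w_r}\tau_v$
with $u,v\in\Sym_{n-k}\times\Sym_k$. Then $e\R_\beta e$ is spanned by the basis
elements for which both $\nu$ and $w\nu$ end in $i^k$. For such an element,
both $v\nu$ and $w_rv\nu$ end in $i^k$, so that $v\nu$ ends in $i^{k+r}$. If
$r>0$, then $\tau_ve(\nu)=e(v\nu)\tau_v$ is zero in $A$ by the choice of $k$.
The elements with $r=0$ come from $\R_{\beta'}\otimes\R_{k\alpha_i}$. This
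proves the claim.

By Lemma~\ref{lem:tensor}, $eAe\simeq A_1\otimes A_2$, where $A_1$ and $A_2$
are central simple quotients of $\R_{\beta'}$ and $\R_{k\alpha_i}$. Let $g_1$
and $g_2$ be the images of $f_{\beta'}$ and $f_{k\alpha_i}$. Since
\eqref{eq:peel} sends $f_{\beta'}\otimes f_{k\alpha_i}$ to $fe$, we have
$f=g_1g_2$. The induction hypothesis, the case of one vertex and
Lemma~\ref{lem:Hermite}\,(ii) now give
\[
[A]=[A_1][A_2]=\cl(g_1)\cl(g_2)=\cl(f).
\]
This completes the proof. \qed

\subsection{Some consequences}

\begin{corollary}\label{cor:main}
In Theorem~\ref{th:main}, write $f=\prod_{a=1}^m(t+\eta_a)$ over an algebraic
closure, and let $M$ be a simple $A$-supermodule.
\begin{enumerate}[\rm(i)]
\item If $\bar f=\pm f$, then $A=\End_\kk(M)$. This applies when there are no
odd strands, and when the $x_a$ act nilpotently.
\item If $\kk$ is algebraically closed, then $M$ is simple as an ordinary
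module if and only if the number of $a$ with $\eta_a\ne0$ is even.
\item If $\kk=\mathbb{R}$, then
$[A]=\sum_a\operatorname{sgn}(\operatorname{Re}\eta_a)$ in $\Z/8\Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) we have $H_f=0$. In (ii), $M$ is simple as a module exactly when
$[A]=1$, that is, when $h(f)$ has even rank. By Lemma~\ref{lem:Hermite}\,(i),
this rank has the parity of the number of non-zero $\eta_a$. In (iii) we need
the signature of $h(f)$. By Lemma~\ref{lem:Hermite}\,(ii) we may assume that
$f$ is irreducible, and then \eqref{eq:small} applies.
\end{proof}

\begin{remark}
The quiver Hecke--Clifford superalgebra $\mathrm{RC}_\beta$ has a full
idempotent with corner $\R_\beta\otimes\Cl\langle1\rangle^{\otimes m}$, where
$m$ is the number of odd strands \cite[Theorem 3.13]{KKT}. So its central
simple quotients have the classes $\cl(f)\,[\Cl\langle1\rangle]^m$.
\end{remark}

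\section{Relation to the Khovanov--Lauda--Rouquier algebras}\label{sec:KLR}

In this section we assume that $Q_{i,j}\ne0$ for $i\ne j$. This holds for every
quiver Hecke superalgebra attached to a generalized Cartan matrix. We denote by
$m$ the number of odd strands of $\beta$, and set $F=\Frac(Z_\beta)$.

\subsection{The generic fibre}

\begin{prop}\label{prop:D}
The superalgebra $F\otimes_{Z_\beta}\R_\beta$ has a full idempotent whose
corner $D$ is a division ring. Moreover, $D$ is the Clifford superalgebra of a
form of rank $m$ over $F$.
\end{prop}

\begin{proof}
The ring $F\otimes_{Z_\beta}\kk[y_1,\ldots,y_n]e(\nu)$ is a field. If
$\nu_a\ne\nu_{a+1}$, then $\tau_ae(s_a\nu)\tau_a=\tau_a^2e(\nu)$ is a non-zero
element of it, and so $e(\nu)$ lies in the ideal generated by $e(s_a\nu)$.
Hence each $e(\nu)$ becomes full over $F$.

Take a $\nu$ in which equal letters are adjacent. By \eqref{eq:PBW}, we have
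$e(\nu)\R_\beta e(\nu)\simeq\bigotimes_i\R_{m_i\alpha_i}$. This superalgebra
has a full idempotent with corner
\[
\bigotimes_{i\in I_{\rm odd}}\Omega_{m_i}\ \otimes
\bigotimes_{i\in I_{\rm even}}\kk[y_1,\ldots,y_{m_i}]^{\Sym_{m_i}} .
\]
The corner is a domain, being a subring of a polynomial ring over $P_m$. Its
localization $D$ is a domain of finite dimension over $F$, hence a division
ring. The last assertion follows from Lemma~\ref{lem:generic}\,(i).
\end{proof}

\begin{example}
For $\beta=2\alpha_i$ with $i$ odd, \eqref{eq:O2} shows that $D$ is the
quaternion algebra $(y_1+y_2,\,-y_1y_2)$ over $\kk(y_1+y_2,\,y_1y_2)$.
\end{example}

\subsection{Subquotients}

A \emph{subquotient} of an algebra $T$ is an algebra $eTe/J$, where $e$ is an
idempotent and $J$ is any two-sided ideal of $eTe$. Equivalences are understood
to be $\kk$-linear. Note that $\kk$ may be algebraically closed in the next
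theorem.

\begin{theorem}\label{th:KLR}
Let $E$ be a subquotient of an arbitrary Khovanov--Lauda--Rouquier algebra over
$\kk$.
\begin{enumerate}[\rm(i)]
\item If $m\ge2$, then $E$ is not derived equivalent to $\R_\beta$.
\item If $m\ge3$, then $E$ is not derived equivalent to
$\R_\beta\otimes\Cl\langle1\rangle$ either. In particular, no superalgebra
structure on $E$ makes it weakly Morita superequivalent to $\R_\beta$ in the
sense of \cite[\S2.4]{KKT}.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:main} with $I_{\rm odd}=\emptyset$ and
Lemma~\ref{lem:corner} over an extension field $K$ of $\kk$. We obtain:
\begin{equation}\label{eq:split}
\text{every central simple quotient of $K\otimes_\kk E$ is a matrix algebra
over $K$.}
\end{equation}

Let $T$ be $\R_\beta$ in case (i) and $\R_\beta\otimes\Cl\langle1\rangle$ in
case (ii), regarded as an ordinary algebra. By Proposition~\ref{prop:D},
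$F\otimes_{Z_\beta}T$ is Morita equivalent to a division ring $D'$. In case
(i), $D'=D$. In case (ii), the modules over $D\otimes\Cl\langle1\rangle$ are
the $D$-supermodules, and $D$ contains an odd unit, so $D'$ is the even part of
$D$. A Clifford algebra of rank $m$ is non-commutative for $m\ge2$, and its
even part is non-commutative for $m\ge3$. Thus $D'$ is non-commutative in both
cases.

Suppose that $E$ is derived equivalent to $T$. By \cite{Ri}, $E$ is the
endomorphism algebra of a tilting complex $X$ of right $T$-modules. The complex
$F\otimes_{Z_\beta}X$ is non-zero, since it generates the perfect derived
category of $F\otimes_{Z_\beta}T$. Its endomorphism algebra is
$F\otimes_{Z_\beta}E$. As $F\otimes_{Z_\beta}T$ is semisimple, this is a
non-empty product of matrix algebras over $D'$. Let $K$ be the center of $D'$.
Then some $\Mat_k(D')$ is a central simple quotient of $K\otimes_\kk E$, which
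contradicts \eqref{eq:split}.

Finally, $\R_\beta$ is indecomposable, because it is an order in the simple
algebra $F\otimes_{Z_\beta}\R_\beta$. So a superalgebra which is weakly Morita
superequivalent to $\R_\beta$ is Morita equivalent to $\R_\beta$ or to
$\R_\beta\otimes\Cl\langle1\rangle$, by \cite[Lemma 2.7 and \S2.4]{KKT}.
\end{proof}

\begin{remark}
The bound in (i) is sharp. If $m\le1$, no signs occur in the defining
relations, and $\R_\beta$ is itself a Khovanov--Lauda--Rouquier algebra once
its parity is forgotten.
\end{remark}

\section{Relation to the affine Sergeev superalgebras}\label{sec:Ser}

\subsection{Affine Sergeev superalgebras}

Let $B$ be the superalgebra generated by an even element $X$ and an odd element
$C$, with $C^2=1$ and $CX=-XC$. We write $X_a$, $C_a$ for the generators of
$B^{\otimes n}$. The \emph{affine Sergeev superalgebra} $\Ser_n$ is generated
by $B^{\otimes n}$ and the even algebra $\kk\Sym_n$, subject to
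\begin{equation}\label{eq:Ser}
\begin{gathered}
s_aC_b=C_{s_a(b)}s_a,\qquad s_aX_b=X_bs_a\quad(b\ne a,a+1),\\
s_aX_a=X_{a+1}s_a-1-C_aC_{a+1},\qquad s_aX_{a+1}=X_as_a+1-C_aC_{a+1}.
\end{gathered}
\end{equation}
Multiplication gives a bijection $B^{\otimes n}\otimes\kk\Sym_n\to\Ser_n$, and
the symmetric polynomials in $X_1^2,\ldots,X_n^2$ are central; see \cite{Na1}
or \cite[Chapter 14]{Kl}. Set
\[
g_n(t)=\prod_{a=1}^n(t^2+t-X_a^2).
\]

\begin{theorem}\label{th:Ser}
Let $A$ be a central simple quotient of $\Ser_n$, and let $g\in\kk[t]$ be the
image of $g_n$. Then $[A]=\cl(g)$ in $\BW(\kk)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{th:Ser}}

\subsubsection{Strategy of the proof}
We realize $\Ser_n$ as a corner of a Schur superalgebra $T(N,n)$. There we can
remove one row at a time, as we removed one string at a time in
\S\,\ref{ss:proof}. A single row of length $n$ will be controlled by
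$\Omega_{2n}$.

For $\mu\in\Z_{\ge0}^N$ with sum $n$, set
$M^\mu=\Ser_n\otimes_{\kk\Sym_\mu}\kk$. Let $T(N,n)$ be the superalgebra of all
$\Ser_n$-linear endomorphisms of $\bigoplus_\mu M^\mu$, acting on the right.
Denoting by $1_\mu$ the projection onto $M^\mu$, we have
\[
1_\mu T(N,n)1_\nu=\Hom_{\Ser_n}(M^\mu,M^\nu)=(M^\nu)^{\Sym_\mu}.
\]
The symmetric polynomials in the $X_a^2$ form an even central subalgebra, over
which $T(N,n)$ is finite. The corner of $T(n,n)$ at $\mu=(1,\ldots,1)$ is
$\Ser_n$. By Lemma~\ref{lem:corner}, it is enough to prove the formula
$[A]=\cl(g)$ for the central simple quotients $A$ of $T(N,n)$.

\subsubsection{Symmetric tensors}
We recall some standard facts, as in \cite{EK}. For a superspace $U$, let
$\Gamma^d(U)=(U^{\otimes d})^{\Sym_d}$, where the action includes the usual
signs. Let $\mathcal A$ be a superalgebra. For $\gamma\in\Gamma^d(\mathcal A)$
and a set $J$ of $d$ positions, let $\gamma_J$ be the tensor with $\gamma$ in
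the positions $J$ and $1$ elsewhere. For $\gamma'\in\Gamma^{d'}(\mathcal A)$,
put
\[
\langle\gamma\rangle=\sum_{J\subset\{1,\ldots,n\}}\gamma_J
\in\Gamma^n(\mathcal A),\qquad
\gamma*\gamma'=\sum_{J\sqcup J'=\{1,\ldots,d+d'\}}\gamma_J\gamma'_{J'} .
\]
Sorting the terms of $\langle\gamma\rangle\langle\gamma'\rangle$ by the size of
$J\cup J'$, we find
\begin{equation}\label{eq:shuffle}
\langle\gamma\rangle\langle\gamma'\rangle\in\langle\gamma*\gamma'\rangle
+\sum_{c<d+d'}\langle\Gamma^c(\mathcal A)\rangle .
\end{equation}
If $\mathcal A=U_1\oplus\cdots\oplus U_k$ as a superspace, then
$\Gamma^d(\mathcal A)$ is the sum of the spaces
$\Gamma^{d_1}(U_1)*\cdots*\Gamma^{d_k}(U_k)$ with $\sum d_j=d$. If $U$ is
purely odd, then $\Gamma^d(U)$ is spanned by the $u_1*\cdots*u_d$ with
$u_j\in U$, because $2$ is invertible. Induction on $d$ and \eqref{eq:shuffle}
therefore give the following.

\begin{lemma}\label{lem:Gamma}
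\begin{enumerate}[\rm(i)]
\item If $\mathcal A=U_1\oplus\cdots\oplus U_k$, then $\Gamma^n(\mathcal A)$ is
spanned by the products $\langle\gamma_1\rangle\cdots\langle\gamma_k\rangle$
with $\gamma_j\in\Gamma^{d_j}(U_j)$, $d_j\ge0$.
\item The superalgebra $\Gamma^n(\mathcal A)$ is generated by
$\Gamma^n(\mathcal A_{\rm even})$ and the $\langle b\rangle$ with
$b\in\mathcal A_{\rm odd}$.
\end{enumerate}
\end{lemma}

Filter $\Ser_n$, the $M^\mu$ and $T(N,n)$ by the degree in the $X_a$. Then
$\gr\Ser_n=B^{\otimes n}\rtimes\Sym_n$ and
$\bigoplus_\mu\gr M^\mu=(B^N)^{\otimes n}$. Taking endomorphisms, we obtain an
embedding
\begin{equation}\label{eq:gr}
\gr T(N,n)\subset\Gamma^n(\Mat_N(B)).
\end{equation}

\subsubsection{One row}
We identify $M^{(n)}$ with $B^{\otimes n}$. An endomorphism of $M^{(n)}$ is the
right multiplication by the image of $1$. Hence $T(1,n)=(M^{(n)})^{\Sym_n}$ is
a subalgebra of $B^{\otimes n}$. By \eqref{eq:O2}, there is a homomorphism
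\[
\Omega_2\to B,\qquad\eps_1\mapsto C,\quad\eps_2\mapsto-X,
\]
and it sends $f_2(t)$ to $t^2+t-X^2$. Let $\pi_n$ be the composite
$\Omega_{2n}\subset\Omega_2^{\otimes n}\to B^{\otimes n}$, so that
$\pi_n(f_{2n})=g_n$.

\begin{lemma}\label{lem:sph}
The image of $\pi_n$ is $T(1,n)$, and $\gr T(1,n)=\Gamma^n(B)$.
\end{lemma}

\begin{proof}
Up to sign, the images of $\eps_1,\ldots,\eps_4$ under $\pi_2$ are
\[
C_1+C_2,\qquad X_1+X_2-C_1C_2,\qquad X_1C_2+C_1X_2,\qquad X_1X_2 .
\]
By \eqref{eq:Ser}, $s_1$ commutes with the first and the last of these. It also
commutes with the third, since
\[
s_1X_1C_2=C_1X_2s_1-C_1-C_2,\qquad s_1C_1X_2=X_1C_2s_1+C_1+C_2 .
\]
For the second we have
\[
s_1(X_1+X_2-C_1C_2)=(X_1+X_2+C_1C_2)s_1-2C_1C_2 .
\]
So all four are fixed by $s_1$ as elements of $M^{(2)}$, and
$\pi_2(\Omega_4)\subset T(1,2)$. For general $n$, the inclusion
$\Omega_{2n}\subset\Omega_2^{\otimes(a-1)}\otimes\Omega_4\otimes
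\Omega_2^{\otimes(n-a-1)}$ shows that $s_a$ fixes $W=\pi_n(\Omega_{2n})$
pointwise. Hence $W\subset T(1,n)$, and
$\gr W\subset\gr T(1,n)\subset\Gamma^n(B)$.

The leading term of $\pi_n(\eps_{2k})$ is, up to sign, the $k$-th elementary
symmetric polynomial in the $X_a$. So $\gr W$ contains $\Gamma^n(\kk[X])$. It
also contains $\pi_n(\eps_1)=\langle C\rangle$. Since
$[\langle X\rangle,\langle CX^j\rangle]=-2\langle CX^{j+1}\rangle$, it contains
all the $\langle CX^j\rangle$. By Lemma~\ref{lem:Gamma}\,(ii),
$\gr W=\Gamma^n(B)$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:flat}
The inclusion \eqref{eq:gr} is an equality.
\end{lemma}

\begin{proof}
We have to lift every homogeneous $\Sym_\mu$-invariant of
$\gr M^\nu=\bigoplus_{w\in\Sym_n/\Sym_\nu}B^{\otimes n}w\otimes1$. Such an
invariant is a sum of elements
\[
\sum_{u\in\Sym_\mu/\Sym_\kappa}u\gamma w\otimes1 .
\]
Here $w$ is minimal in $\Sym_\mu w\Sym_\nu$, the group
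$\Sym_\kappa=\Sym_\mu\cap w\Sym_\nu w^{-1}$ is a standard Young subgroup, and
$\gamma\in\bigotimes_j\Gamma^{\kappa_j}(B)$. By Lemma~\ref{lem:sph}, $\gamma$
is the leading term of some $\tilde\gamma\in\bigotimes_jT(1,\kappa_j)$. Then
$\tilde\gamma\otimes1\in M^\kappa$ is $\Sym_\kappa$-invariant. So is its image
$\tilde\gamma w\otimes1$ under the homomorphism $M^\kappa\to M^\nu$,
$1\otimes1\mapsto w\otimes1$. Thus $\sum_uu\tilde\gamma w\otimes1$ is a lift.
\end{proof}

\subsubsection{Removal of a row}
Let $N\ge2$ and $T=T(N,n)$. Let $e_k$ be the sum of the $1_\mu$ with $\mu_N=k$.
Induction from $\Ser_{n-k}\otimes\Ser_k$ to $\Ser_n$ gives a filtered
homomorphism
\[
\iota\colon T(N-1,n-k)\otimes T(1,k)\longrightarrow e_kTe_k ,
\]
which sends $g_{n-k}\otimes g_k$ to $g_ne_k$.

\begin{lemma}\label{lem:row}
We have $e_kTe_k=\operatorname{Im}\iota+\sum_{l>k}e_kTe_lTe_k$.
\end{lemma}

\begin{proof}
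By Lemma~\ref{lem:flat} and induction on the degree, it suffices to prove the
corresponding statement for $\Gamma^n(\Mat_N(B))$. Write
$\Mat_N(B)=U_1\oplus U_2\oplus U_3$, where $U_2=\Mat_{N-1}(B)\times B$ is the
block diagonal part, $U_1$ is the rest of the last column, and $U_3$ is the
rest of the last row. By Lemma~\ref{lem:Gamma}\,(i), we need only consider
elements
\[
e_k\langle\gamma_1\rangle\langle\gamma_2\rangle\langle\gamma_3\rangle e_k,
\qquad\gamma_j\in\Gamma^{d_j}(U_j).
\]
We have $e_k\langle\gamma_1\rangle=\langle\gamma_1\rangle e_{k+d_1}$ and
$\langle\gamma_3\rangle e_k=e_{k+d_3}\langle\gamma_3\rangle$. So the element
factors through some $e_l$ with $l>k$, unless $d_1=d_3=0$. In that case it lies
in $e_k\Gamma^n(U_2)=\Gamma^{n-k}(\Mat_{N-1}(B))\otimes\Gamma^k(B)$, which is
the image of $\gr\iota$ by Lemma~\ref{lem:flat}.
\end{proof}

We can now prove $[A]=\cl(g)$ for a central simple quotient $A$ of $T(N,n)$, by
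induction on $N$. For $N=1$, it follows from Lemma~\ref{lem:sph} and
Theorem~\ref{th:rank1}. For $N\ge2$, let $k\ge0$ be maximal such that $e_k$ is
non-zero in $A$. By Lemma~\ref{lem:row}, $e_kAe_k$ is a quotient of
$T(N-1,n-k)\otimes T(1,k)$. By Lemma~\ref{lem:tensor}, it is the tensor product
of central simple quotients of the two factors. Let $g'$ and $g''$ be the
images of $g_{n-k}$ and $g_k$. Then $g=g'g''$, and the induction hypothesis and
Lemma~\ref{lem:Hermite}\,(ii) give $[A]=\cl(g')\cl(g'')=\cl(g)$.
Theorem~\ref{th:Ser} is proved. \qed

\subsection{Examples}

\begin{example}
The Sergeev superalgebra is the quotient of $\Ser_n$ by the ideal generated by
$X_1$. Over $\mathbb{C}$ its simple components are indexed by the strict
partitions $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ of $n$. On the component
$\lambda$, a symmetric polynomial in the $X_a^2$ acts by its value at the
numbers $c(c+1)$, where $0\le c<\lambda_j$ and $1\le j\le\ell$ \cite{Na1}.
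These central characters are rational and distinct, so each component is
defined and central simple over $\mathbb{Q}$. As $t^2+t-c(c+1)=(t-c)(t+c+1)$,
we get
\[
g(t)=\prod_{j=1}^\ell\Bigl(t\,(t+\lambda_j)\prod_{0<c<\lambda_j}(t^2-c^2)\Bigr).
\]
Hence $h(g)\simeq\langle\lambda_1,\ldots,\lambda_\ell\rangle$, and the
component has the class of $\Cl\langle\lambda_1,\ldots,\lambda_\ell\rangle$ in
$\BW(\mathbb{Q})$. Compare \cite{Tu} for the double covers of the symmetric
groups.
\end{example}

\begin{example}
Let $\kk=\mathbb{R}$ and $n=2$, and suppose that
$g=(t^2+t-\eta)(t^2+t-\bar\eta)$ with $\eta\notin\mathbb{R}$, where $\bar\eta$
is the complex conjugate. The roots of $g$ are $-\frac12\pm\lambda$ and their
conjugates, where $\lambda^2=\eta+\frac14$. The signature of $h(g)$ is $4$ if
$|\operatorname{Re}\lambda|<\frac12$, and $0$ if
$|\operatorname{Re}\lambda|>\frac12$. So the division superalgebra is
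$\mathbb{H}$ when $\eta$ lies inside the parabola
$\{-s^2+s\sqrt{-1}\,;\,s\in\mathbb{R}\}$, and it is $\mathbb{R}$ when $\eta$
lies outside.
\end{example}

\end{document}
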